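\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the tight bound for divisible subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Dragani\'c and Steiner proved that if $H$ is a subcubic graph with $n$ vertices and $m$ edges and $f\ge 7mq+8n+14q$, then in every $K_f$-minor one can subdivide $H$ using paths of length divisible by $q$. We give a short, self-contained proof of this theorem and of its extension to finite abelian groups, under the weaker assumption $f\ge 6mq+8n$.
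\end{abstract}

\maketitle

\section{Introduction}

Many results in extremal graph theory say that a dense graph contains a subdivision of any given small graph. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} showed that average degree of order $t^2$ forces a subdivision of $K_t$. Thomassen~\cite{Tho} showed that, with a large enough minimum degree, all the paths of the subdivision can be given lengths divisible by a prescribed integer. For sparse graphs a different hypothesis is needed, and here we consider graphs with a large complete minor.

We use the terminology of~\cite{DDS}. A \emph{$K_f$-minor} is a graph together with a partition of its vertices into $f$ non-empty connected sets, called \emph{supernodes}, any two of which are joined by an edge. A \emph{subdivision} of $H$ consists of distinct \emph{branch vertices}, one for each vertex of $H$, and internally disjoint \emph{subdivision paths} between them, one for each edge of $H$. It is \emph{$q$-divisible} if $q$ divides the length of each of these paths. The subject begins with the following theorem of Alon and Krivelevich~\cite{AK}.

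\begin{theorem}\label{thm:AK}
If $H$ is subcubic and $q\ge2$, then for all large $f$ there is a $q$-divisible subdivision of $H$ in every $K_f$-minor.
\end{theorem}

Write $f(H,q)$ for the least such $f$. The degree condition is necessary, since a $K_f$-minor may itself be subcubic. The bound in~\cite{AK} is superexponential, and Das, Dragani\'c and Steiner~\cite{DDS} found the correct order of magnitude by proving $f(H,q)\le 7mq+8n+14q$, where $H$ has $n$ vertices and $m$ edges. We give a much shorter proof of their result, with slightly better constants.

\begin{theorem}\label{thm:main}
If $H$ is a subcubic graph with $n$ vertices and $m$ edges and $q\ge 2$, then
\[
m(q-1)+n\le f(H,q)\le 6mq+8n .
\]
\end{theorem}

As in~\cite{DDS}, this follows from a zero-sum statement (see~\cite{Caro} for a survey of such problems). Let $A$ be a finite abelian group. A graph is \emph{$A$-weighted} if each edge $e$ carries a weight $w(e)\in A$, and a subdivision in it is \emph{$A$-divisible} if the weights along each subdivision path sum to $0$. Put
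\[
\sigma(A)=\max_{B\le A}\frac{|\{a\in A: 2a\in B\}|}{|B|}.
\]
The general theorem of~\cite{DDS} is the following statement with the stronger hypothesis $f\ge 7m|A|+4n\sigma(A)+14|A|$.

\begin{restatable}{theorem}{groupthm}\label{thm:group}
Let $H$ be a subcubic graph with $n$ vertices and $m$ edges, and let $A$ be a finite abelian group. If
\[
f\ge 6m|A|+4n\sigma(A),
\]
then every $A$-weighted $K_f$-minor contains an $A$-divisible subdivision of $H$.
\end{restatable}

For the upper bound in Theorem~\ref{thm:main}, give every edge the weight $1\in\mathbb Z_q$. We have $\sigma(\mathbb Z_q)\le2$, because a cyclic group has at most two solutions of $2a=0$. For the lower bound, note as in~\cite{DDS} that a $q$-divisible subdivision of $H$ has at least $m(q-1)+n$ vertices, so it does not fit in a smaller complete graph.

We keep the outline of~\cite{DDS}: reserve for each edge of $H$ a connector that can adjust the weight of a path, pass to a subgroup if connectors run out, and choose the branch vertices from groups of four supernodes by pigeonhole. The method of growing a set of path weights by successive detours comes from work on zero-sum cycles in complete digraphs, by Alon and Krivelevich~\cite{AK} and by M\'esz\'aros and Steiner~\cite{MS}. Our Lemma~\ref{lem:bundle} adapts the short form of that argument due to Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} (see also~\cite{AAC}). Hou and Wang~\cite{HW} used a similar step for weighted complete graphs, that is, when every supernode is a single vertex.

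The difficulty for general minors is that the weight a path collects inside a supernode depends on where it enters and leaves. In~\cite{DDS} this is handled by repeatedly reducing the minor to minimum degree three and controlling the weights of a class of cycles, through an analysis of those that meet at most five supernodes. We need neither reductions nor cycles. Potentials are a standard tool for group-weighted graphs, and the new point is to define one on \emph{ordered pairs of supernodes}. A connector that cannot be enlarged gives such a potential directly (Lemma~\ref{lem:bundle}), and six congruences transfer it to the branch vertices (Lemma~\ref{lem:claw}). In addition, one extremal choice of a subgroup replaces the chain of subgroups in~\cite{DDS}. The proof uses no outside results.

\medskip
\paragraph*{\textbf{Notation and Organisation.}}
The weight $w(P)$ of a path is the sum of the weights of its edges. For a subgroup $B\le A$, we write $a\equiv b\pmod B$ if $a-b\in B$. The \emph{stabiliser} of a set $S\subseteq A$ is the subgroup $\{a\in A:S+a=S\}$. Section~\ref{sec:prelim} contains the two lemmas, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:group}. In Section~\ref{sec:remarks} we discuss the constants and lower the coefficient $6$ to $3$.

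\section{Preliminaries}\label{sec:prelim}

Fix an $A$-weighted $K_f$-minor $G$. After deleting edges, we may assume that each supernode induces a tree and that any two supernodes are joined by exactly one edge. For distinct supernodes $X$ and $Y$, let $v(XY)$ be the end in $Y$ of the edge between them.

\subsection{Routes and connectors}

For distinct supernodes $X,Y,Z$, let $P(XYZ)$ be the path that starts at $v(XY)$, runs through the tree $G[Y]$ to $v(ZY)$, and then crosses to $v(YZ)$. A \emph{route} is a sequence $\rho=X_0X_1\dots X_k$ of distinct supernodes, with $k\ge1$. Concatenating the paths $P(X_{i-1}X_iX_{i+1})$ for $1\le i<k$ gives a path $P(\rho)$ from $v(X_0X_1)$ to $v(X_{k-1}X_k)$, which is a single vertex if $k=1$. We write $w(\rho)$ for its weight, so that
\begin{equation}\label{eq:sum}
w(\rho)=\sum_{i=1}^{k-1}w(X_{i-1}X_iX_{i+1}).
\end{equation}

\begin{definition}
Let $B\le A$. A set $R$ of supernodes is \emph{$B$-balanced} if there is a \emph{potential} $p$, assigning an element of $A$ to each ordered pair of distinct members of $R$, such that
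\begin{equation}\label{eq:pot}
w(XYZ)\equiv p(YZ)-p(XY)\pmod B\qquad\text{for all distinct }X,Y,Z\in R.
\end{equation}
\end{definition}

Every set of supernodes is $A$-balanced. For a route in a $B$-balanced set, the sum~\eqref{eq:sum} telescopes:
\begin{equation}\label{eq:tel}
w(X_0X_1\dots X_k)\equiv p(X_{k-1}X_k)-p(X_0X_1)\pmod B.
\end{equation}

\begin{definition}
A \emph{bundle} is a non-empty set $F$ of routes that all have the same first two terms and the same last two terms. We write $\supp F$ for the set of supernodes on these routes and $w(F)$ for the set of their weights. A bundle is a \emph{$B$-connector} if $w(F)$ is a coset of $B$.
\end{definition}

Our first lemma finds a small bundle whose removal leaves a balanced set.

\begin{lemma}\label{lem:bundle}
Every set $Q$ of at least two supernodes contains a bundle $F$ such that $|\supp F|\le 3|w(F)|$ and $Q\setminus\supp F$ is $C$-balanced, where $C$ is the stabiliser of $w(F)$.
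\end{lemma}

\begin{proof}
A single route with two terms is a bundle satisfying $|\supp F|\le3|w(F)|$. Among all bundles in $Q$ that satisfy this inequality, choose $F$ with $S=w(F)$ as large as possible. Let $UV$ be the last two terms of its routes, and define
\[
p(XY)=w(UVXY)\qquad\text{for distinct }X,Y\in Q\setminus\supp F.
\]
Given distinct $X,Y,Z\in Q\setminus\supp F$, extend each route of $F$ in two ways, by $YZ$ and by $XYZ$. The result is a bundle on three more supernodes, and by~\eqref{eq:sum} its set of weights is
\[
\bigl(S+p(YZ)\bigr)\cup\bigl(S+p(XY)+w(XYZ)\bigr).
\]
If these two translates of $S$ were different, the new bundle would have at least $|S|+1$ weights and at most $3|S|+3$ supernodes, contrary to the choice of $F$. Hence $p(XY)+w(XYZ)-p(YZ)\in C$, as required.
\end{proof}

\subsection{Claws and links}

We next describe the candidates for branch vertices.

\begin{definition}
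A \emph{claw} $K$ consists of four distinct supernodes: a \emph{body} $Y$ and three \emph{legs} $Z_1,Z_2,Z_3$. In the tree $G[Y]$, take the path from $v(Z_1Y)$ to $v(Z_2Y)$, and let $c$ be its vertex nearest to $v(Z_3Y)$. We call $c$ the \emph{centre} of $K$, and the path $T_i$ in $G[Y]$ from $c$ to $v(Z_iY)$ its $i$th \emph{arm}.
\end{definition}

Arms may have length zero, and any two of them share only $c$. Let $K'$ be a claw disjoint from $K$, with its parts denoted by primes. A route of the form $\rho=YZ_i\dots Z'_jY'$ determines a path from $c$ to $c'$, consisting of $T_i$, the edge from $Y$ to $Z_i$, the path $P(\rho)$, and $T'_j$. We call this path a \emph{link} from $K$ to $K'$. Read backwards, it is the link from $K'$ to $K$ determined by the reversed route. A link is \emph{in $R$} if all terms of $\rho$ belong to $R$.

\begin{lemma}\label{lem:claw}
Let $R$ be $B$-balanced. We can assign an element $\varphi(K)\in A$ to each claw $K$ in $R$ so that, for any disjoint claws $K$ and $K'$ in $R$,
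\begin{enumerate}
\item[(i)] every link in $R$ from $K$ to $K'$ has weight congruent to $\varphi(K')-\varphi(K)$ modulo $B$, and
\item[(ii)] $2\bigl(\varphi(K')-\varphi(K)\bigr)\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a potential for $R$, and work modulo $B$. For a claw $K$, let $a_i=w(T_i)$, and let $b_i$ be $a_i$ plus the weight of the edge from $Y$ to $Z_i$. Set
\[
\alpha_i=p(Z_iY)+a_i\qquad\text{and}\qquad\beta_i=p(YZ_i)-b_i .
\]
For $i\ne j$ we have $w(Z_iYZ_j)=a_i+b_j$, so~\eqref{eq:pot} says that $\alpha_i\equiv\beta_j$. Therefore
\[
\alpha_1\equiv\beta_2\equiv\alpha_3\equiv\beta_1\equiv\alpha_2\equiv\beta_3,
\]
and we put $\varphi(K)=\alpha_1$. By~\eqref{eq:tel}, the link determined by $\rho=YZ_i\dots Z'_jY'$ has weight
\[
b_i+w(\rho)+a'_j\equiv b_i-p(YZ_i)+p(Z'_jY')+a'_j=\alpha'_j-\beta_i\equiv\varphi(K')-\varphi(K).
\]
This proves~(i). Applying~(i) to the link determined by $YZ_1Z'_1Y'$ and to its reverse, which has the same weight, gives~(ii).
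\end{proof}

\section{The proof}\label{sec:proof}

We recall the statement to be proved.

\groupthm*

\begin{proof}
Let $t=4n\sigma(A)$. Choose a subgroup $B\le A$ of least order for which there is a $B$-balanced set $R$ of at least $6m|B|+t$ supernodes. This is possible, since $A$ itself qualifies.

We first find $m$ $B$-connectors in $R$ with disjoint supports, each of size at most $3|B|$. Suppose fewer than $m$ have been found, and apply Lemma~\ref{lem:bundle} to the set $Q$ of unused members of $R$, obtaining $F$ and $C$. By~\eqref{eq:tel}, $w(F)$ lies in a single coset of $B$, so $C\le B$ and $|\supp F|\le3|B|$. The $C$-balanced set $Q\setminus\supp F$ therefore has at least $3m|B|+t$ members. If $C\neq B$, this number is at least $6m|C|+t$, contrary to the choice of $B$. So $C=B$. Thus $w(F)$ is a whole coset of $B$, and $F$ is our next connector. Once we have all $m$ connectors, we index them as $F_e$ for $e\in E(H)$.

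At least $t$ members of $R$ remain, and from these we form $n\sigma(A)$ disjoint claws. By Lemma~\ref{lem:claw}(ii), their values of $\varphi$ lie in one coset of $\{a\in A:2a\in B\}$, and hence in at most $\sigma(A)$ cosets of $B$. So $n$ of the claws, say $K_x$ for $x\in V(H)$, have values of $\varphi$ that are congruent modulo $B$. By Lemma~\ref{lem:claw}(i), every link in $R$ between two of these claws has its weight in $B$.

Finally, as $H$ is subcubic, we can assign distinct legs of $K_x$ to the edges at $x$, for each $x\in V(H)$. Consider an edge $e=xy$. Let $Y,Y'$ be the bodies of $K_x,K_y$, and let $Z,Z'$ be their legs assigned to $e$. Each $\rho\in F_e$ gives a route $YZ\rho Z'Y'$, and so a link from $K_x$ to $K_y$. All routes in $F_e$ have the same first two and last two terms, so by~\eqref{eq:sum} the weight of this link is $w(\rho)$ plus a constant independent of $\rho$. These links thus take $|B|$ different weights, all of which lie in $B$. One of them has weight $0$, and we call it $P_e$.

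Different paths $P_e$ share no supernode other than the bodies of the claws. The body of $K_x$ is met only by the paths $P_e$ with $x\in e$, and they meet it in different arms, which share only the centre. Hence the centres of the claws $K_x$ and the paths $P_e$ form an $A$-divisible subdivision of $H$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Using one subgroup for all edges keeps the proof short but costs a factor of two. The same two lemmas give a better constant if each edge has its own subgroup.

\begin{proposition}\label{prop:three}
Theorem~\ref{thm:group} holds whenever $f\ge3m|A|+4n\sigma(A)$. In particular, $f(H,q)\le 3mq+8n$.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Number the edges $1,\dots,m$, and let $R_0$ be the set of all supernodes. For $e=1,\dots,m$ in turn, choose $B_e\le A$ of least order such that $R_{e-1}$ has a $B_e$-balanced subset $Q_e$ with $|R_{e-1}\setminus Q_e|\le3(|A|-|B_e|)$. Apply Lemma~\ref{lem:bundle} to $Q_e$ to obtain $F_e$ and $C$, and put $R_e=Q_e\setminus\supp F_e$. As before, $w(F_e)$ lies in a coset of $B_e$, so $C\le B_e$ and $|R_{e-1}\setminus R_e|\le3|A|$. If $w(F_e)$ were not the whole coset, it would miss a coset of $C$ inside it. Then $|w(F_e)|\le|B_e|-|C|$, so $|C|<|B_e|$ and $|R_{e-1}\setminus R_e|\le3(|A|-|C|)$, contrary to the choice of $B_e$. Thus $F_e$ is a $B_e$-connector.

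Form $n\sigma(A)$ disjoint claws $K_1,K_2,\dots$ in $R_m$. Let $d_1=0$, and for $i>1$ let $d_i$ be the weight of some link in $R_m$ from $K_1$ to $K_i$. For each $e$, Lemma~\ref{lem:claw} applied to $Q_e\supseteq R_m$ gives a function $\varphi_e$ with $d_i\equiv\varphi_e(K_i)-\varphi_e(K_1)\pmod{B_e}$, and shows that $2d_i\in B_e$. So every $2d_i$ lies in $B=\bigcap_eB_e$, and some $n$ of the $d_i$ are congruent modulo $B$. On the corresponding claws each $\varphi_e$ is constant modulo $B_e$, so all links in $Q_e$ between them have weights in $B_e$. The last two paragraphs of Section~\ref{sec:proof} now apply, with $B_e$ in place of $B$ for the edge $e$.
\end{proof}

A term of order $n\sigma(A)$ is needed in general. Take $A=\mathbb Z_2^d$, for which $\sigma(A)=2^d$. Label the vertices of a complete graph of order $(n-1)2^d$ by elements of $A$, using each label $n-1$ times, and weight each edge by the sum of the labels of its ends. A path then has weight $0$ only if its ends have the same label, so no connected $n$-vertex graph has an $A$-divisible subdivision here. In particular, the bound $O(dm)$ asked for in the last problem of the November 2021 version of~\cite{DDS} does not hold.

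For $q$-divisible subdivisions, Das, Dragani\'c and Steiner suspect that the lower bound $m(q-1)+n$ is exact. For fixed $H$ and large $q$, Proposition~\ref{prop:three} comes within a factor $3+o(1)$ of it, where the $3$ is the number of supernodes spent on each new weight in Lemma~\ref{lem:bundle}. This leaves the following asymptotic form of their question.

\begin{problem}
For a fixed subcubic graph $H$ with $m\ge1$ edges, is $f(H,q)=(1+o(1))mq$ as $q\to\infty$?
\end{problem}

\end{document}
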